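# Quasi-$F$-split heights of bielliptic surfaces via Witt vector cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kawakami, Takamatsu and Yoshikawa that determines the quasi-$F$-split heights of bielliptic and quasi-bielliptic surfaces. It uses neither equations nor Fedder-type criteria. The same method recovers their theorems on genus one fibrations and on Calabi–Yau hypersurfaces of prescribed height.

## 1. Introduction

Yobuko's *quasi-$F$-split height* $\operatorname{ht}(X)$ measures how far a scheme $X$ of characteristic $p$ is from being $F$-split [Yob19]. Kawakami, Takamatsu and Yoshikawa computed it for many varieties in [KTY25], using the Fedder-type criteria of [KTY22]. We take as the main theorem of that paper the result with the longest proof, the determination of the height of every bielliptic and quasi-bielliptic surface [KTY25, Theorem 4.25].

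In this paper, we reprove that theorem, and two others from [KTY25], by studying Frobenius on Witt vector cohomology.

**Bielliptic surfaces.** Quasi-bielliptic surfaces have infinite height. A bielliptic surface $(E_1\times E_0)/G$ has the same height as $E_1\times E_0$, except in three cases where its height is infinite (Theorem 4.4). The proof in [KTY25] passes to multigraded section rings, writes down splittings from cubic equations, and tests their equivariance on monomials. We replace this by two observations on an element of $G$ of $p$-power order, acting on $E_0$ by $\gamma$.

- If $p=2$ and $\gamma=-1$, the element acts by $-1$ on $H^2(E_1\times E_0,W_n\mathcal O)$. Splittings only see this group modulo $2$, so all of them are invariant.
- In the remaining cases, $1-\gamma$ is the Frobenius isogeny of $E_0$ up to isomorphism. An invariant splitting would kill the image of Frobenius, which no splitting does.

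The closest later work is Baudin's. The proof of [Bau26, Theorem 4.4] obtains the bielliptic cases of infinite height from Lang's computation of $H^2(X,W\mathcal O_X)$ [Lan79], and quotes [KTY25] for the delicate case of finite height. We need neither input. The same dichotomy appears in the non-reduced Picard schemes of these surfaces [Lan79], [FMM26].

**Genus one fibrations.** A quasi-$F$-split variety has no quasi-elliptic fibration (Theorem 4.1; [KTY25, Theorem 4.13]). We deduce this from the fact that the Frobenius of a cuspidal cubic factors through $\mathbb P^1$. Baudin uses such a factorization, together with Witt dualizing sheaves and a theorem of Ji and Waldron, to prove a more general result [Bau26, Lemma 3.4 and Theorem C]. For curves, those tools are unnecessary.

**Calabi–Yau hypersurfaces.** Every positive integer is the height of a smooth Calabi–Yau hypersurface (Theorem 4.6; [KTY25, Theorem 4.18]). We keep the family used there and reduce the proof to the valuation of one multinomial coefficient. The main theorem does not depend on this part.

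We do not revisit the other results of [KTY25], and none of its statements is used in our proofs.

## 2. Preliminaries

### 2.1. Notation and terminology

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and varieties are integral and defined over $k$.

- The Frobenius, Verschiebung and restriction maps of Witt vectors are $F\colon W_n\mathcal O\to W_n\mathcal O$, $V\colon W_n\mathcal O\to W_{n+1}\mathcal O$ and $R\colon W_{n+1}\mathcal O\to W_n\mathcal O$. We put $\rho:=R^{n-1}\colon W_n\mathcal O\to\mathcal O$, and use the same letters on cohomology.
- These maps commute with each other and with pull-backs, and $F$ is the pull-back by the absolute Frobenius. We have $p=VFR$ and $x\cdot Vy=V(FRx\cdot y)$.
- There are exact sequences
$$0\to\mathcal O\xrightarrow{V^{n-1}}W_n\mathcal O\xrightarrow{R}W_{n-1}\mathcal O\to0.\tag{2.1}$$
Hence $H^i(\mathcal O)=0$ implies $H^i(W_n\mathcal O)=0$, and $R$ and $\rho$ are surjective on $H^d$ for a Noetherian scheme of dimension $d$.

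### 2.2. Quasi-$F$-splitting

**Definition 2.1** ([Yob19]). An *$n$-splitting* of an $\mathbb F_p$-scheme $Z$ is a $W_n\mathcal O_Z$-linear map $\varphi\colon F_*W_n\mathcal O_Z\to\mathcal O_Z$ with $\varphi\circ F=\rho$, or equivalently $\varphi(1)=1$. The *height* $\operatorname{ht}(Z)$ is the least $n$ for which one exists, and is $\infty$ if there is none. We call $Z$ *quasi-$F$-split* if $\operatorname{ht}(Z)<\infty$.

An $n$-splitting induces additive maps $\varphi\colon H^i(Z,W_n\mathcal O)\to H^i(Z,\mathcal O)$ satisfying
$$\varphi(Fx)=\rho(x).\tag{2.2}$$
We say that $\varphi$ is *invariant* under an automorphism $g$ of $Z$ if $g^*\circ\varphi=\varphi\circ g^*$.

Let $Z$ be a variety and put $Q_{Z,n}:=F_*W_n\mathcal O_Z/p$. The map $F$ induces a ring homomorphism $\Phi\colon\mathcal O_Z\to Q_{Z,n}$, and the $n$-splittings are exactly the $\mathcal O_Z$-linear retractions of $\Phi$. Since $p(a_0,a_1,\dots)=(0,a_0^p,a_1^p,\dots)$, the $V$-filtration of $Q_{Z,n}$ has graded pieces $F_*\mathcal O_Z$ and $F^{i+1}_*\mathcal O_Z/F^i_*\mathcal O_Z$ for $1\le i<n$. In particular, $Q_{Z,n}$ is coherent.

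The following facts are standard (cf. [Yob20], [KTY25, Section 2.2]).

**Lemma 2.2.** *Let $\pi\colon Y\to X$ be a morphism of varieties.*

1. *If $\mathcal O_X\to\pi_*\mathcal O_Y$ splits, then $\operatorname{ht}(X)\le\operatorname{ht}(Y)$.*
2. *If $\pi$ is étale, then $\operatorname{ht}(Y)\le\operatorname{ht}(X)$.*
3. *If $\pi$ is a torsor under a finite group $P$, then $X$ has an $n$-splitting if and only if $Y$ has a $P$-invariant one.*

*Proof.* For (1), an $n$-splitting of $Y$ gives a linear map
$$F_*W_n\mathcal O_X\to\pi_*F_*W_n\mathcal O_Y\to\pi_*\mathcal O_Y\to\mathcal O_X$$
sending $1$ to $1$.

If $\pi$ is étale, then $\pi^*F^i_*\mathcal O_X\cong F^i_*\mathcal O_Y$ for all $i$. So the natural map $\pi^*Q_{X,n}\to Q_{Y,n}$ is an isomorphism on graded pieces, and hence an isomorphism. It is compatible with $\Phi$ and with deck transformations. Pulling back retractions gives (2), and Galois descent gives (3). ∎

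## 3. Frobenius on Witt vector cohomology

### 3.1. The first cohomology group

In this subsection, we transfer two facts from $H^1(\mathcal O)$ to $H^1(W_n\mathcal O)$.

**Lemma 3.1.** *Let $j\colon Z'\to Z$ be a morphism of $\mathbb F_p$-schemes. If $j^*$ is injective on $H^1(Z,\mathcal O)$, then it is injective on $H^1(Z,W_n\mathcal O)$ for every $n$.*

*Proof.* Suppose that $j^*x=0$. By induction $Rx=0$, so $x=V^{n-1}y$ with $y\in H^1(Z,\mathcal O)$. Since $R$ is surjective on global sections, (2.1) shows that $V^{n-1}$ is injective on $H^1(Z',\mathcal O)$. Thus $j^*y=0$, and $y=0$. ∎

**Lemma 3.2** (cf. [Ser58b]). *Let $E$ be an elliptic curve and let $u,v\colon E\to E$ be $k$-morphisms. Then $(u+v)^*=u^*+v^*$ on $H^1(E,W_n\mathcal O)$. In particular, translations act as the identity and $(-1)^*=-1$.*

*Proof.* Constant maps act by zero, since they factor through a point. So, if $m\colon E\times E\to E$ is the addition, the class $m^*x-\mathrm{pr}_1^*x-\mathrm{pr}_2^*x$ vanishes on both axes. By the Künneth formula, Lemma 3.1 applies to the map $E\sqcup E\to E\times E$ given by the axes. Hence the class is zero. Now pull it back by $(u,v)$. ∎

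### 3.2. The top cohomology group

In this subsection, $Z$ is a smooth projective variety of dimension $d$ with $\omega_Z\cong\mathcal O_Z$. We put $T_n:=H^d(Z,W_n\mathcal O)$, so that $\dim_kT_1=1$. We call $x\in T_n$ a *generator* if $\rho(x)\ne0$.

Part (3) below is due to Yobuko for Calabi–Yau varieties [Yob19]. See [Bau26, Corollary 3.3] for a dual form.

**Proposition 3.3.**

1. *If $x$ is a generator, every element of $T_n$ has the form $\sum_{i=0}^{n-1}V^i([c_i]R^ix)$ with $c_i\in k$.*
2. *An $n$-splitting of $Z$ is determined by the map $T_n/pT_n\to T_1$ that it induces.*
3. *We have $\operatorname{ht}(Z)=\inf\{n\mid F\neq0\text{ on }T_n\}$.*

*Proof.* Assertion (1) follows from (2.1) by induction on $n$.

As $H^d$ is right exact, $H^d(Z,Q_{Z,n})=T_n/pT_n$. Serre duality therefore says that $\varphi\mapsto H^d(\varphi)$ is a bijection
$$\operatorname{Hom}(Q_{Z,n},\mathcal O_Z)\to\operatorname{Hom}_k(T_n/pT_n,T_1).$$
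This proves (2).

If $Z$ has an $n$-splitting, then $F\ne0$ on $T_n$ by (2.2). Conversely, let $n$ be minimal with $F\ne0$ on $T_n$. Then $p=VFR$ kills $T_n$, and $F=H^d(\Phi)\circ\rho$. So $H^d(\Phi)$ is nonzero and has a $k$-linear retraction. Let $\varphi\colon Q_{Z,n}\to\mathcal O_Z$ correspond to this retraction. The scalar $\varphi\circ\Phi$ acts as the identity on $T_1$, so it equals $1$. ∎

If $Z=E_1\times E_0$ is a product of elliptic curves, choose generators $a\in H^1(E_1,W_n\mathcal O)$ and $b\in H^1(E_0,W_n\mathcal O)$ and pull them back to $Z$. The Künneth formula for $\mathcal O$ shows that $a\cup b$ is a generator of $T_n$.

The next lemma is a special case of Yobuko's result on abelian varieties [Yob23]. Its supersingular half is needed only for the last sentence of Theorem 4.4.

**Lemma 3.4.** *Let $E_1$ be ordinary. Then $\operatorname{ht}(E_1\times E_0)$ is $1$ if $E_0$ is ordinary, and $2$ if $E_0$ is supersingular.*

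*Proof.* We apply Proposition 3.3(3), taking $a$ and $b$ as above with $n=2$. The class $F\rho(a)\cup F\rho(b)$ is nonzero exactly when $E_0$ is ordinary.

Suppose that $E_0$ is supersingular, so that $Fb=Vb'$ with $b'\in H^1(E_0,\mathcal O)$. The kernel of $F$ on $H^1(E_0,W_2\mathcal O)$ is $H^0(W_2\mathcal O/FW_2\mathcal O)$. It has length at most one, because Serre's map $(a_0,a_1)\mapsto a_0^{p-1}da_0+da_1$ embeds $W_2\mathcal O/FW_2\mathcal O$ semilinearly in $\Omega^1_{E_0}$ [Ser58a, §7]. Since $H^1(E_0,W_2\mathcal O)$ has length two and is generated by $b$, we get $b'\ne0$. Now
$$F(a\cup b)=Fa\cup Vb'=V\bigl(F^2\rho(a)\cup b'\bigr),\qquad F^2\rho(a)\cup b'\neq0.$$
Finally, $R\colon H^1(W_2\mathcal O)\to H^1(\mathcal O)$ is surjective on both curves, hence on their product. So $V\colon T_1\to T_2$ is injective, and $F(a\cup b)\ne0$. ∎

## 4. Applications

### 4.1. Genus one fibrations

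In this subsection, we show that a cusp in the geometric generic fiber obstructs quasi-$F$-splitting.

**Theorem 4.1.** *Let $\pi\colon X\to B$ be a proper morphism of normal varieties with $\pi_*\mathcal O_X=\mathcal O_B$. Assume that the generic fiber $C$ is a geometrically reduced curve with $\omega_C\cong\mathcal O_C$. If $X$ is quasi-$F$-split, then a general fiber of $\pi$ is smooth.*

*Proof.* The curve $C$ is regular and has arithmetic genus one. Over the separable closure of $k(B)$ it remains regular and connected. The geometric generic fiber $\overline C$ is a reduced, purely inseparable base change of that curve. So it is integral, and its normalization map is bijective.

Suppose that $\overline C$ is singular. Then it is a cuspidal cubic, with normalization $\nu\colon\mathbb P^1\to\overline C$. If $t$ is a parameter on $\mathbb P^1$ at the cusp, the local ring of the cusp consists of the functions that are constant modulo $t^2$. It therefore contains all $p$-th powers. Thus $F$ factors as
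$$W_n\mathcal O_{\overline C}\to\nu_*W_n\mathcal O_{\mathbb P^1}\to W_n\mathcal O_{\overline C}.$$
Since $H^1(\mathbb P^1,W_n\mathcal O)=0$, we have $F=0$ on $H^1(\overline C,W_n\mathcal O)$. By Lemma 3.1, applied to $\overline C\to C$, also $F=0$ on $H^1(C,W_n\mathcal O)$.

An $n$-splitting of $X$ localizes to one of $C$. Then (2.2) gives $\rho=0$ on $H^1(C,W_n\mathcal O)$, although $\rho$ maps this group onto $H^1(C,\mathcal O)\ne0$. Hence $\overline C$ is smooth, and so is a general fiber. ∎

### 4.2. Bielliptic surfaces

In this subsection, we prove the main theorem. Let $X$ be a smooth projective surface with $K_X\sim_{\mathbb Q}0$ whose Albanese map is a genus one fibration over an elliptic curve. It is *bielliptic* if the general fiber is smooth, and *quasi-bielliptic* if the general fiber is a cuspidal cubic.

By [BM77, Section 3], a bielliptic surface is a quotient $(E_1\times E_0)/G$. Here $E_1$ and $E_0$ are elliptic curves, and $G\subset E_1$ is a finite subgroup scheme acting on $E_1$ by translations and on $E_0$ faithfully. The possibilities are as follows.

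| Type | $G$ | Generator of the first factor acts on $E_0$ by | Condition |
|---|---|---|---|
| (a1) | $\mathbb Z/2$ | $-1$ | |
| (a2) | $\mathbb Z/2\times\mathbb Z/2$ | $-1$ | $p\ne2$ |
| (a3) | $\mathbb Z/2\times\mu_2$ | $-1$ | |
| (b1) | $\mathbb Z/3$ | $\omega$ | |
| (b2) | $\mathbb Z/3\times\mathbb Z/3$ | $\omega$ | $p\ne3$ |
| (c1) | $\mathbb Z/4$ | $i$ | |
| (c2) | $\mathbb Z/4\times\mathbb Z/2$ | $i$ | $p\ne2$ |
| (d) | $\mathbb Z/6$ | $-\omega$ | |

The automorphisms $\omega$ and $i$ fix the origin and have orders $3$ and $4$. A second factor of $G$, when present, acts on $E_0$ by translations.

**Lemma 4.2.** *Let $p=2$, let $Y=E_1\times E_0$, and let $g(y_1,y_0)=(y_1+t,-y_0)$ for some $t\in E_1(k)$. Then every $n$-splitting of $Y$ is $g$-invariant.*

*Proof.* By Lemma 3.2, $g^*$ sends the generator $a\cup b$ of $T_n$ to its negative. It commutes with $V$, $R$ and scalars, so $g^*=-1$ on $T_n$ by Proposition 3.3(1). Hence $g^*$ is the identity on $T_n/2T_n$ and on $T_1$. For an $n$-splitting $\varphi$, the two $n$-splittings $\varphi$ and $g^*\circ\varphi\circ(g^*)^{-1}$ therefore induce the same map $T_n/2T_n\to T_1$. They coincide by Proposition 3.3(2). ∎

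**Lemma 4.3.** *Let $\gamma$ be an automorphism of an elliptic curve $E$ fixing the origin. Assume that $\gamma$ has order $4$ and $p=2$, or that $\gamma$ has order $3$ and $p=3$. Then $E$ is supersingular and has no $\gamma$-invariant $n$-splitting for any $n$.*

*Proof.* Since $\operatorname{End}(E)$ is a domain, we have $\gamma^2+1=0$ or $\gamma^2+\gamma+1=0$, respectively. In both cases $\delta:=1-\gamma$ satisfies
$$\delta^2=-p\gamma,$$
so $\deg\delta=p$. Having $p$-power order, $\gamma$ acts trivially on the one-dimensional spaces $\operatorname{Lie}(E)$ and $H^1(E,\mathcal O)$. Thus $\delta$ is purely inseparable. So is multiplication by $p$, and $E$ is supersingular.

A purely inseparable map of degree $p$ between smooth projective curves is the relative Frobenius followed by an isomorphism [Sil86, II.2.12]. As $k$ is perfect, $\delta$ is the absolute Frobenius followed by an automorphism of the scheme $E$. Put $M:=H^1(E,W_n\mathcal O)$. By Lemma 3.2,
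$$FM=\delta^*M=(1-\gamma^*)M.$$

Suppose that $\varphi$ is a $\gamma$-invariant $n$-splitting. For $x\in M$ we have $\varphi(\gamma^*x)=\gamma^*\varphi(x)=\varphi(x)$. Hence (2.2) gives
$$H^1(E,\mathcal O)=\rho(M)=\varphi(FM)=\varphi\bigl((1-\gamma^*)M\bigr)=0,$$
a contradiction. ∎

**Theorem 4.4** ([KTY25, Theorem 4.25]).

1. *A quasi-bielliptic surface is not quasi-$F$-split.*
2. *For a bielliptic surface $X=(E_1\times E_0)/G$,*
$$\operatorname{ht}(X)=\begin{cases}\infty&\text{if $p=2$ in type (c1), or $p=3$ in type (b1) or (d),}\\ \operatorname{ht}(E_1\times E_0)&\text{otherwise.}\end{cases}$$
*In the cases of the first line, $\operatorname{ht}(E_1\times E_0)=2$.*

*Proof.* For (1), apply Theorem 4.1 to the Albanese map.

For (2), put $Y:=E_1\times E_0$ and write $G=P\times H$, where $P$ is the Sylow $p$-subgroup of $G(k)$. The group scheme $H$ is diagonalizable. It is étale except in type (a3) with $p=2$, where $H=\mu_2$.

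Put $X':=Y/P$. Then $X'\to X$ is an $H$-torsor, so $\mathcal O_X$ is the weight zero summand of the direct image of $\mathcal O_{X'}$. By Lemma 2.2(1) and (2),
$$\operatorname{ht}(X)\le\operatorname{ht}(X'),\quad\text{with equality if $H$ is étale.}\tag{4.1}$$

If $P$ is trivial, then $H$ is étale and we are done. Otherwise, the table shows that $P$ is generated by an element $g(y_1,y_0)=(y_1+t,\gamma y_0)$, and that one of the following holds.

*(i) $p=2$ in type (a1), (a3) or (d).* Here $\gamma=-1$, so $\operatorname{ht}(X')=\operatorname{ht}(Y)$ by Lemmas 4.2 and 2.2(3). In types (a1) and (d), we conclude by (4.1). In type (a3), both curves contain $\mu_2$ and are therefore ordinary. Then $\operatorname{ht}(Y)=1$, and (4.1) gives $\operatorname{ht}(X)=1$.

*(ii) $p=2$ in type (c1), or $p=3$ in type (b1) or (d).* Here $\gamma$ is as in Lemma 4.3. If $X'$ had an $n$-splitting, then $Y$ would have a $g$-invariant one by Lemma 2.2(3). The projection $q\colon Y\to E_0$ satisfies $q\circ g=\gamma\circ q$ and $q_*\mathcal O_Y=\mathcal O_{E_0}$, hence also $q_*W_n\mathcal O_Y=W_n\mathcal O_{E_0}$. Pushing forward by $q$ would give a $\gamma$-invariant $n$-splitting of $E_0$, contrary to Lemma 4.3. Thus $\operatorname{ht}(X)=\operatorname{ht}(X')=\infty$.

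In case (ii), $E_1$ is ordinary because it contains $P$, and $E_0$ is supersingular by Lemma 4.3. So $\operatorname{ht}(Y)=2$ by Lemma 3.4. ∎

### 4.3. Calabi–Yau hypersurfaces of prescribed height

In this subsection, we make Proposition 3.3(3) explicit for hypersurfaces. The numbers $\beta_n$ below occur in Stienstra's formula for the logarithm of the Artin–Mazur formal group [Sti87], and the criterion can also be deduced from that formula and [Yob19]. We give a direct proof.

**Proposition 4.5.** *Let $N\ge3$, and let $X\subset\mathbb P:=\mathbb P^{N-1}_k$ be a smooth hypersurface defined by a form $f$ of degree $N$. Lift $f$ to a form $\tilde f$ over $W(k)$, and let $\beta_n$ be the coefficient of $(x_1\cdots x_N)^{p^n-1}$ in $\tilde f^{\,p^n-1}$. Then*
$$\operatorname{ht}(X)=\inf\{n\mid\beta_n\notin p^nW(k)\}.$$

*Proof.* Let $I$ be the ideal sheaf of $X$. Since $W_n\mathcal O_{\mathbb P}$ has no higher cohomology, $T_n\cong H^{N-1}(\mathbb P,W_nI)$, compatibly with $F$, $V$ and $R$. The Teichmüller lift of $f/(x_1\cdots x_N)$ is a top Čech cocycle for the standard cover. Its class $\xi_n\in T_n$ is a generator. By Proposition 3.3(1), $F$ vanishes on $T_n$ if and only if $F\xi_n=0$.

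Let $\widetilde{\mathbb P}$ be the projective space over $W_n(k)$. The last ghost component
$$(a_0,\dots,a_{n-1})\mapsto\sum_ip^i\,\tilde a_i^{\,p^{n-1-i}}$$
does not depend on the lifts $\tilde a_i$. It defines a ring homomorphism $W_n\mathcal O_{\mathbb P}\to\mathcal O_{\widetilde{\mathbb P}}$, which sends $W_nI$ into $\tilde f\cdot\mathcal O(-N)\cong\mathcal O(-N)$. Taking the coefficient of $1/(x_1\cdots x_N)$ identifies $H^{N-1}(\widetilde{\mathbb P},\mathcal O(-N))$ with $W_n(k)$. We obtain an additive map $\lambda\colon T_n\to W_n(k)$ with
$$\lambda(F\xi_n)=\beta_n\bmod p^n,\qquad\lambda\bigl(V^{n-1}(c\,\xi_1)\bigr)=p^{n-1}[c]\quad(c\in k).$$

Suppose that $n=1$ or $F\xi_{n-1}=0$. Then $F\xi_n=V^{n-1}(c\,\xi_1)$ for some $c$. By the two formulas, $F\xi_n=0$ if and only if $p^n$ divides $\beta_n$. The assertion follows by induction from Proposition 3.3(3). ∎

**Theorem 4.6** ([KTY25, Theorem 4.18]). *For every $h\ge1$, there is a smooth Calabi–Yau hypersurface over $k$ of height $h$.*

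The family and the pattern of exponents below come from [KTY25]. The explicit choice of the monomials $M_i$ is added here.

*Proof.* For $h=1$, take an ordinary plane cubic. Let $h\ge2$ and $N:=p^h-1$. Consider $f=\sum a_mm$, where $m$ runs over $x_1^N$ and the monomials of degree $N$ in $x_2,\dots,x_N$. We lift the $a_m$ to $W(k)$. This family contains the smooth Fermat hypersurface, so its general member is smooth.

All exponents of $x_1$ in a power of $\tilde f$ are multiples of $N$. Hence $\beta_n=0$ for $n<h$. Moreover, $\beta_h$ is a polynomial with integer coefficients in the lifts of the $a_m$. It suffices to find one coefficient that is not divisible by $p^h$. Indeed, then $\beta_h=p^vB$ with $v<h$ and $B$ nonzero modulo $p$, so a general member has height $h$ by Proposition 4.5.

Put $D:=x_2\cdots x_N$. For $0\le i<h$, choose a monomial $D_i$ of degree $p^h-p^{h-i}$ dividing $D$, and put $D_h:=1$. The monomials $M_i:=D^{p-1}D_{i+1}^p/D_i$ satisfy
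$$\prod_{i=0}^{h-1}M_i^{p^i}=D^N,\qquad\deg M_i=c_iN,$$
where $c_i=2p-2$ for $i<h-1$ and $c_{h-1}=p-2$.

Factor each $M_i$ into $c_i$ monomials of degree $N$. Together with $x_1^N$, this expresses $(x_1\cdots x_N)^N$ as a product $\prod m^{e_m}$ with $\sum e_m=N$. The corresponding coefficient of $\beta_h$ is $N!/\prod e_m!$, which divides $N!/\prod_i\bigl((p^i)!\bigr)^{c_i}$. By Legendre's formula, the latter integer has $p$-adic valuation
$$\frac{1+\sum_ic_i-h(p-1)}{p-1}=h-1.$$
This completes the proof. ∎
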